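\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\TT{\mathcal{T}}
\def\green{\operatorname{green}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\End{\operatorname{End}}
\def\add{\operatorname{add}}
\def\udim{\operatorname{\underline{dim}}}
\def\la{\langle}
\def\ra{\rangle}

\title{On the Finiteness of the Number of Maximal Green Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\"ustle, Dupont and P\'erotin showed that a quiver has finitely many maximal green sequences if it is of finite cluster type, affine, or acyclic with at most three vertices.

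We give a short proof of this theorem which uses no Auslander--Reiten theory. In the affine case, we write the null root as a sum of the $c$-vectors of the sequence in the lexicographically smallest way. The first and the last term of this sum then bound all the $c$-vectors of the sequence.
\end{abstract}

\maketitle

\section{Introduction}
Maximal green sequences, introduced by Keller \cite{Keller}, are the sequences of mutations at green vertices which turn every vertex of a framed quiver red. Each of them factorises the refined Donaldson--Thomas invariant into quantum dilogarithms, see the survey \cite{KD}. Br\"ustle, Dupont and P\'erotin \cite{BDP} proved that the set $\green(Q)$ of these sequences is finite and non-empty when $Q$ is of finite cluster type, when $Q$ is affine, and when $Q$ is acyclic with at most three vertices. We reprove all three statements.

The affine case is the main one. In \cite{BDP} it is settled by locating the summands of silting objects in the Auslander--Reiten quiver of the derived category. That proof needs the Auslander--Reiten formula, the sincerity of almost all preprojective and preinjective modules, the finiteness of the set of rigid regular indecomposables, and a bound on the number of regular summands of a tilting object. Stronger statements were obtained in \cite{BHIT,IZ1}, again through the division of modules into preprojective, regular and preinjective ones. For three vertices, \cite{BDP} relies on a theorem of Unger on tilting modules. Igusa and Zhou \cite{IZ2} found a shorter route, by eliminating multiple arrows with the help of simple-minded collections and the Target before Source Theorem of \cite{BHIT}.

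None of these tools is needed here. We start from the standard translation of a maximal green sequence into a chain of torsion classes (Theorem \ref{thm:chain}). It holds for every acyclic quiver, says nothing about finiteness, and takes the place of the translation into silting objects used in \cite{BDP}. From it we draw one rule: if two modules of the sequence have a forward extension, then the sum of their $c$-vectors is a sum of $c$-vectors lying strictly between them. Both cases of infinite type follow by applying this rule to an extremal configuration. The only property of an affine quiver that enters is that its quadratic form is semidefinite with radical spanned by a positive vector.

Several ingredients have antecedents. The filtrations we use are the Harder--Narasimhan systems of Igusa \cite{Igusa}, and the rule above is the usual convexity of such filtrations. The null root also governs the arguments of \cite{BHIT,HI}. Our lexicographic choice is an elementary substitute for the generic Harder--Narasimhan type, as studied by Reineke \cite{Reineke}. The statement of Proposition \ref{prop:multiple}, and its use for three vertices, are due to Igusa and Zhou \cite{IZ2}. What we contribute are the two arguments of Section \ref{section:proofs}.

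\subsection*{Organisation of the article}
Section \ref{section:green} fixes the definitions, and Section \ref{section:finite} treats the finite cluster type by a direct computation. The results for the infinite cluster type are stated in Section \ref{section:infinite}. Their proofs occupy Section \ref{section:proofs}, after the background on representations in Section \ref{section:reptheory}. Appendix \ref{section:example} contains a worked example.

\section{Green sequences}\label{section:green}
Throughout, $Q$ is a finite connected quiver with vertices $1,\ldots,n$, without loops or oriented $2$-cycles. Vectors in $\Z^n$ are compared coordinatewise.

\subsection{Mutations and $c$-vectors}
The \emph{framed quiver} $\widehat Q$ has, for each vertex $i$ of $Q$, an additional \emph{frozen} vertex $i'$ and an arrow $i\to i'$. The \emph{mutation} $\mu_k$ at a non-frozen vertex $k$ adds an arrow $i\to j$ for each path $i\to k\to j$, reverses the arrows at $k$, and cancels $2$-cycles and arrows between frozen vertices.

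Let $R$ be obtained from $\widehat Q$ by mutations. The \emph{$c$-vector} $c_i\in\Z^n$ of a non-frozen vertex $i$ of $R$ has as $j$th coordinate the number of arrows $i\to j'$ minus the number of arrows $j'\to i$. The vertex $i$ is \emph{green} if $c_i\geq 0$ and \emph{red} if $c_i\leq 0$. If $k$ is green and $a_{ik}$ is the number of arrows $i\to k$, then the $c$-vectors of $\mu_k(R)$ are
\begin{equation}\label{eq:mutation}
c_k^*=-c_k,\qquad c_i^*=c_i+a_{ik}c_k\quad(i\neq k).
\end{equation}
Hence the $c$-vectors remain a basis of $\Z^n$ under mutations at green vertices. In particular they remain non-zero.

\begin{defi}[\cite{Keller}]
A sequence $(i_1,\ldots,i_l)$ of vertices of $Q$ is \emph{green} if each $i_t$ is green in $\mu_{i_{t-1}}\cdots\mu_{i_1}(\widehat Q)$. We write $\beta_t$ for the $c$-vector of $i_t$ in that quiver, and call $\beta_1,\ldots,\beta_l$ the \emph{$c$-vectors of the sequence}. The sequence is \emph{maximal} if all non-frozen vertices of $\mu_{i_l}\cdots\mu_{i_1}(\widehat Q)$ are red.
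\end{defi}

\subsection{Existence}
The following observation is in \cite{BDP}. We include its proof for completeness.

\begin{lem}\label{lem:exists}
If $Q$ is acyclic, then $\green(Q)\neq\emptyset$.
\end{lem}
\begin{proof}
Number the vertices so that $i<j$ for every arrow $i\to j$, and mutate at $1,\ldots,n$ in turn. By induction, $k$ is a source of the whole framed quiver when its turn comes. So it is green, and $\mu_k$ only reverses the arrows at $k$. At the end each arrow $k\to k'$ has been reversed once, and all vertices are red.
\end{proof}

\section{The finite cluster type}\label{section:finite}
The quiver $Q$ is of \emph{finite cluster type} if it is mutation-equivalent to a Dynkin quiver. We quote two general results. For such a quiver, the cluster algebra of $\widehat Q$ has finitely many seeds \cite{FZ}. For any quiver $Q$, each non-frozen vertex of an iterated mutation of $\widehat Q$ is green or red \cite{DWZ}.

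\begin{theorem}\label{thm:finite}
If $Q$ is of finite cluster type, then $n\leq|\green(Q)|<\infty$.
\end{theorem}
\begin{proof}
Specialise the initial and the frozen variables to $1$. The cluster variables $x_1,\ldots,x_n$ of each seed become positive real numbers, and mutation at $k$ replaces $x_k$ by $x_k^*$, where
$$x_kx_k^*=p+p',\qquad p=\prod_{i\to k}x_i,\qquad p'=\prod_{k\to j}x_j.$$
Let $h(c)$ be the sum of the coordinates of $c$, and attach to each seed the number $\Phi=\sum_{i=1}^n h(c_i)\log x_i$. By \eqref{eq:mutation}, mutation at a green vertex $k$ changes $\Phi$ by
$$h(c_k)\Big(\sum_{i=1}^n a_{ik}\log x_i-\log x_k-\log x_k^*\Big)=h(c_k)\log\frac{p}{p+p'}<0.$$
Thus a green sequence never meets a seed twice. Green sequences therefore have bounded length, and there are finitely many of them. Each of the $n$ vertices begins a green sequence which cannot be prolonged. Such a sequence leaves no green vertex, so it is maximal.
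\end{proof}

\begin{rmq}
The outline of this proof is that of \cite{BDP}, where the absence of green cycles is taken from representation theory; see also \cite{Cao}. The computation with $\Phi$ which replaces that step is a numerical form of the splitting of a mutation into a monomial part and a remaining factor, due to Fock and Goncharov \cite{FG}.
\end{rmq}

\section{The infinite cluster type}\label{section:infinite}
From now on $Q$ is acyclic. Its \emph{Tits form} is $q(d)=\sum_i d_i^2-\sum_{i\to j}d_id_j$, where the second sum runs over the arrows.

\subsection{The affine case}
The quiver $Q$ is \emph{affine} if its underlying graph is an extended Dynkin diagram. In that case $q$ is positive semidefinite, and its zeros in $\Z^n$ are the multiples of the \emph{null root} $\delta$, all of whose coordinates are positive \cite[\S4]{CB}. Put $N=\sum_{i\to j}\delta_i\delta_j$.

\begin{theorem}\label{thm:affine}
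If $Q$ is affine, then $\green(Q)$ is finite and non-empty. Moreover, every $c$-vector of a maximal green sequence is at most $(N+1)\delta$.
\end{theorem}

The bound is not meant to be sharp. For the maximal lengths in the affine types, see \cite{AI,KN}.

\subsection{Quivers with three vertices}
Here the main point is that multiple arrows can be avoided, whatever the number of vertices.

\begin{prop}[\cite{IZ2}]\label{prop:multiple}
Suppose that two vertices $x$ and $y$ of the acyclic quiver $Q$ are joined by at least two arrows. Then no $c$-vector of a maximal green sequence has both $x$ and $y$ in its support.
\end{prop}

\begin{theorem}\label{thm:three}
If $Q$ is acyclic with at most three vertices, then $\green(Q)$ is finite and non-empty.
\end{theorem}

\section{Torsion classes and filtrations}\label{section:reptheory}

\subsection{The Euler form}
A \emph{module} is a finite-dimensional complex representation of the opposite quiver $\Gamma=Q^{\mathrm{op}}$. (Passing to the opposite is a matter of convention; our hypotheses on $Q$ are invariant under it.) For modules $L$ and $M$ there is a standard exact sequence \cite[\S1]{CB}
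\begin{equation}\label{eq:standard}
0\to\Hom(L,M)\to\bigoplus_i\Hom_\C(L_i,M_i)\xrightarrow{\ \partial\ }\bigoplus_{\alpha:i\to j}\Hom_\C(L_i,M_j)\to\Ext^1(L,M)\to0,
\end{equation}
where $\alpha$ runs over the arrows of $\Gamma$ and $(\partial f)_\alpha=f_jL_\alpha-M_\alpha f_i$. Hence the \emph{Euler form}
$$\la d,e\ra=\sum_i d_ie_i-\sum_{i\to j\text{ in }\Gamma}d_ie_j$$
satisfies $\la\udim L,\udim M\ra=\dim\Hom(L,M)-\dim\Ext^1(L,M)$ and $\la d,d\ra=q(d)$.

\subsection{The modules of a maximal green sequence}
A \emph{torsion class} $\TT$ is a class of modules closed under quotients and extensions, and $\TT^\perp$ consists of the modules which receive no non-zero map from $\TT$. The next result is due to Nagao \cite{Nagao}. We quote it from \cite[\S5]{KD}, specialised to acyclic quivers; see also \cite[Theorem C]{Igusa}.

\begin{theorem}\label{thm:chain}
Let $\beta_1,\ldots,\beta_l$ be the $c$-vectors of a maximal green sequence for $Q$. There are torsion classes $0=\TT_0\subset\cdots\subset\TT_l$, the last one containing all modules, and modules $B_1,\ldots,B_l$ such that
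$$\TT_t\cap\TT_{t-1}^\perp=\add B_t,\qquad\End(B_t)=\C,\qquad\Ext^1(B_t,B_t)=0,\qquad\udim B_t=\beta_t.$$
\end{theorem}

We fix a maximal green sequence and keep this notation. For $s<t$ we have $B_s\in\TT_{t-1}$ and $B_t\in\TT_{t-1}^\perp$. Therefore
\begin{equation}\label{eq:orth}
q(\beta_t)=1,\qquad\Hom(B_s,B_t)=0,\qquad\la\beta_s,\beta_t\ra=-\dim\Ext^1(B_s,B_t)\leq0\qquad(s<t).
\end{equation}
In particular the $\beta_t$ are pairwise distinct. So if the $c$-vectors of all maximal green sequences lie in one finite set, then these sequences have bounded length and $\green(Q)$ is finite.

In the sums of $c$-vectors below, a term may be repeated.

\begin{lem}\label{lem:filtration}
For every module $M$, the vector $\udim M$ is a sum of vectors $\beta_r$. If $M\neq0$, the sum can be chosen so that its least index $a$ and its greatest index $b$ satisfy $\Hom(B_a,M)\neq0$ and $\Hom(M,B_b)\neq0$.
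\end{lem}
\begin{proof}
Let $M^{(r)}$ be the largest submodule of $M$ in $\TT_r$, so that $0=M^{(0)}\subseteq\cdots\subseteq M^{(l)}=M$. The factor $M^{(r)}/M^{(r-1)}$ lies in $\TT_r$ and embeds in $M/M^{(r-1)}\in\TT_{r-1}^\perp$. It is therefore a direct sum of copies of $B_r$. The first non-zero factor is a submodule of $M$, and the last one is a quotient of $M$.
\end{proof}

\begin{lem}\label{lem:between}
If $s<t$ and $\Ext^1(B_s,B_t)\neq0$, then $\beta_s+\beta_t$ is a sum of vectors $\beta_r$ with $s<r<t$.
\end{lem}
\begin{proof}
Take a non-split extension $0\to B_t\to E\to B_s\to0$, and let $f:B_r\to E$ be a map with $r\leq s$. Its composite with $E\to B_s$ is zero. For $r<s$ this follows from \eqref{eq:orth}, and for $r=s$ a non-zero composite would be invertible and would split the extension. So $f$ factors through $B_t$, and $f=0$ by \eqref{eq:orth}. Dually, $\Hom(E,B_r)=0$ for $r\geq t$. Now apply Lemma \ref{lem:filtration} to $E$.
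\end{proof}

\section{Proofs of Section \ref{section:infinite}}\label{section:proofs}
Non-emptiness is Lemma \ref{lem:exists}. For finiteness it suffices, as noted after \eqref{eq:orth}, to bound the $\beta_t$ independently of the sequence.

\subsection{Proof of Theorem \ref{thm:affine}}
We first recall a standard fact: every $\beta\geq0$ with $q(\beta)=1$ can be written
\begin{equation}\label{eq:root}
\beta=\gamma+k\delta,\qquad0\leq\gamma\leq\delta,\qquad k\in\Z_{\geq0}.
\end{equation}
Indeed, take $k$ maximal with $\gamma=\beta-k\delta\geq0$, and write $\gamma-\delta=u-v$ with $u,v\geq0$ of disjoint supports. Then $v\neq0$. Since $\delta$ is in the radical of $q$, we have $1=q(u-v)\geq q(u)+q(v)$. If $u\neq0$, then neither $u$ nor $v$ is a multiple of $\delta$, and the right-hand side is at least $2$. So $u=0$.

\begin{proof}[Proof of the theorem]
By Lemma \ref{lem:filtration}, applied to any module of dimension vector $\delta$, we can write
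$$\delta=m_1\beta_1+\cdots+m_l\beta_l\qquad\text{with }m_t\in\Z_{\geq0}.$$
Choose $(m_1,\ldots,m_l)$ lexicographically smallest. Then $\la\beta_s,\beta_t\ra=0$ whenever $s<t$ and $m_s,m_t>0$. Otherwise \eqref{eq:orth} and Lemma \ref{lem:between} would let us replace $\beta_s+\beta_t$ by terms of index greater than $s$, which lowers $m_s$ and leaves $m_1,\ldots,m_{s-1}$ unchanged.

Let $a$ be the least and $b$ the greatest index with a non-zero coefficient. Then $\beta_a,\beta_b\leq\delta$ and
$$\la\beta_a,\delta\ra=m_a\geq1,\qquad\la\delta,\beta_b\ra=m_b\geq1.$$
Also $a<b$, since $a=b$ would give $q(\delta)=m_a^2\neq0$. Consequently every index $t$ satisfies $t>a$ or $t<b$.

Write $\beta_t=\gamma+k\delta$ as in \eqref{eq:root}, and note that $\la d,e\ra\geq-N$ whenever $0\leq d,e\leq\delta$. By \eqref{eq:orth},
\begin{align*}
0&\geq\la\beta_a,\beta_t\ra=\la\beta_a,\gamma\ra+km_a\geq k-N&&\text{if }t>a,\\
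0&\geq\la\beta_t,\beta_b\ra=\la\gamma,\beta_b\ra+km_b\geq k-N&&\text{if }t<b.
\end{align*}
In either case $k\leq N$, so $\beta_t\leq(N+1)\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:multiple}}
\begin{proof}
We may assume that $\Gamma$ has $m\geq2$ arrows $x\to y$. Call $(d_x,d_y)$ the \emph{type} of a vector $d$, or of a module with dimension vector $d$.

If $L$ has type $(1,0)$ and $M$ has type $(0,1)$, or if $L=M$ has type $(1,1)$, then $\Ext^1(L,M)\neq0$. To see this, project the target of $\partial$ in \eqref{eq:standard} onto the space $\C^m$ formed by the summands of the arrows $x\to y$. The image of $\partial$ projects to $0$ in the first case, and into the span of the vector $(M_\alpha)_{\alpha:x\to y}$ in the second. So $\partial$ is not surjective. In particular, no $\beta_r$ has type $(1,1)$.

We claim that there is no pair $s<t$ with $\beta_s$ of type $(1,0)$ and $\beta_t$ of type $(0,1)$. Otherwise choose one with $t-s$ minimal. By Lemma \ref{lem:between}, the vector $\beta_s+\beta_t$, of type $(1,1)$, is a sum of vectors $\beta_r$ with $s<r<t$. None of them has type $(1,1)$, so one of them has type $(1,0)$. This gives a closer pair $r<t$, and the claim follows.

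Now suppose that some $B_r$ is non-zero at both $x$ and $y$. Let $U\subseteq B_r$ be generated by a non-zero vector at $y$. As $\Gamma$ is acyclic, no non-trivial path leads from $y$ to $x$ or to $y$, so $U$ has type $(0,1)$. By \eqref{eq:orth}, $\Hom(B_p,U)=0$ for $p<r$. Lemma \ref{lem:filtration} then shows that some $\beta_t$ with $t\geq r$ has type $(0,1)$. Dually, $B_r$ has a quotient of type $(1,0)$, and some $\beta_s$ with $s\leq r$ has type $(1,0)$. The two types differ, so $s<t$, which contradicts the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}
\begin{proof}
If the underlying graph of $Q$ is a triangle with simple edges, then $Q$ is affine and Theorem \ref{thm:affine} applies. Otherwise, by Proposition \ref{prop:multiple}, the full subquiver on the support of any $\beta_t$ is a forest with at most three vertices, hence a disjoint union of quivers of type $A$. The Tits form of such a quiver is positive definite, so the equation $q(\beta_t)=1$ leaves finitely many possibilities for $\beta_t$.
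\end{proof}

\begin{rmq}
The proof of Theorem \ref{thm:affine} applies unchanged to the null root of a full affine subquiver of any acyclic quiver, and bounds the $\beta_t$ supported on that subquiver. Each $B_t$ is indecomposable, so it has connected support. Together with Proposition \ref{prop:multiple}, this shows that $\green(Q)$ is finite whenever every connected full subquiver of $Q$ without multiple arrows is Dynkin or affine. An instance is the quiver $1\to2\to3\rightrightarrows4$ considered in \cite{BDP}. We make no claim about other wild quivers.
\end{rmq}

\appendix
\section{An example}\label{section:example}
Let $Q$ have arrows $1\to2$, $2\to3$ and $1\to3$, so that $\delta=(1,1,1)$. The maximal green sequence $(2,1,2,3)$ has $c$-vectors
$$\beta_1=(0,1,0),\qquad\beta_2=(1,1,0),\qquad\beta_3=(1,0,0),\qquad\beta_4=(0,0,1).$$
One way of writing the null root is $\delta=\beta_1+\beta_3+\beta_4$. Here $\la\beta_1,\beta_3\ra=-1$, and Lemma \ref{lem:between} replaces $\beta_1+\beta_3$ by $\beta_2$. The result $\delta=\beta_2+\beta_4$ is the lexicographically smallest expression, so $a=2$ and $b=4$. One checks that $\la\beta_2,\beta_4\ra=0$ and $\la\beta_2,\delta\ra=\la\delta,\beta_4\ra=1$.

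\end{document}
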